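\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rmq}[theorem]{Remark}
\newtheorem{exple}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\AM}{\mathsf{AM}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Fix}{\mathsf{Fix}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hV}{\widehat{V}}

\title{Absolute moved spaces are moved spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $c$ be a Coxeter element in a Coxeter group $W$ of finite rank. Gobet has
shown that an element of the noncrossing partition poset $[1,c]_T$ is determined
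by each of the following: the set of reflections below it, the subgroup that they
generate, and the span of their roots, called its absolute moved space. We give
a short proof of this theorem. When the geometric representation is enlarged so
that its bilinear form is nondegenerate, absolute moved spaces become ordinary
moved spaces, and the theorem follows by counting dimensions. The proof uses
neither Hurwitz transitivity, nor the Euler form, nor the theory of reflection
subgroups. It also shows that absolute moved spaces detect the cover relations
of $[1,c]_T$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Noncrossing partitions can be viewed as the permutations that lie on a geodesic
from the identity to a long cycle, in the Cayley graph of the symmetric group
with respect to all transpositions~\cite{Biane}. This description makes sense
for any Coxeter system $(W,S)$, with the set $T$ of reflections in place of the
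transpositions and a Coxeter element $c$ in place of the long cycle. The result
is an interval $[1,c]_T$ for the absolute order $\leq_T$. The dual approach to
Artin groups is built on these intervals~\cite{Bessis,BW_geom}.

For finite $W$, an element $x\in[1,c]_T$ can be recovered from its moved space
$(x-1)V$ in the geometric representation $V$, and the dimension of that space is
the reflection length $\ell_T(x)$ \cite{BW_ortho,Carter}. Both statements can
fail for infinite $W$. To restore them, Gobet~\cite{Gobet} considers
\[
T(x)=\{t\in T\mid t\leq_T x\},\qquad P(x)=\langle T(x)\rangle,\qquad
\AM(x)=\sum_{t\in T(x)}\R\alpha_t,
\]
where $\alpha_t$ is the positive root of $t$, and calls $\AM(x)$ the
\emph{absolute moved space} of $x$. His main theorem is the following. Here and
below $S$ is finite, and subspaces, subgroups and subsets are ordered by
inclusion.

\begin{theorem}[{\cite[Theorem 1.1]{Gobet}}; Theorems~\ref{thm:AM}
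and~\ref{thm:PT}]\label{thm:main}
For every Coxeter system $(W,S)$ and every Coxeter element $c$, each of the
following is an injective, order-preserving map on $[1,c]_T$:
\begin{enumerate}
\item $x\mapsto\AM(x)$, with values in the subspaces of $V$;
\item $x\mapsto P(x)$, with values in the reflection subgroups of $W$;
\item $x\mapsto T(x)$, with values in the subsets of $T$.
\end{enumerate}
\end{theorem}

The proof in~\cite{Gobet} rests on the theorem of Igusa and Schiffler~\cite{IS}
that the Hurwitz action on the $T$-reduced expressions of $c$ is transitive.
A case-by-case calculation shows that Hurwitz moves preserve the triangular shape
of the Euler form of $c$. From this one obtains the dimension of $\AM(x)$, and
the fact that $\AM(x)$ determines $\AM(x^{-1}c)$. Results of Dyer supply the
value of $\ell_T(c)$ \cite{Dyer_refn} and the reflections of $P(x)$
\cite{Dyer_sub}.

\medskip

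Our purpose is to prove Theorem~\ref{thm:main} without any of these ingredients.
We need only the existence and faithfulness of the geometric representation, the
correspondence between reflections and roots, and one short lemma of linear
algebra (Lemma~\ref{lem:key}). We extend the action of $W$ to a nondegenerate
quadratic space $\hV\supseteq V$ and show the following.

\begin{prop}[Proposition~\ref{prop:AM}]\label{prop:intro}
Every $x\in[1,c]_T$ satisfies $\AM(x)=(x-1)\hV$, and this space has dimension
$\ell_T(x)$.
\end{prop}

Lemma~\ref{lem:key} is applied twice: first to compute the moved space of $c$,
which gives this proposition, and then to obtain injectivity. The second
application also gives a partial converse to order preservation.

\begin{prop}[Proposition~\ref{prop:cover}]
If $x,x'\in[1,c]_T$ and $\AM(x')$ is a hyperplane of $\AM(x)$, then
$x'\leq_T x$.
\end{prop}

The tools come from earlier work. The closest is \cite[Remark 3.9 and
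Lemma 3.10]{Gobet}. The remark, credited to H\'ee, states without proof that the
dimension formula for $\AM$ extends to products of reflections with independent
roots, by embedding $W$ in a larger Coxeter group. The lemma computes the moved
space of such a product when the form on $V$ is nondegenerate. Neither is used
there to prove Theorem~\ref{thm:main}. Enlarging a space to remove a radical is
also the idea of Saito's hyperbolic extensions~\cite{Saito}, which are applied to
reflection length and noncrossing partitions in~\cite{BaW,BBNS}. The linear
algebra of moved spaces goes back to Scherk~\cite{Scherk}, Wall~\cite{Wall} and
Carter~\cite{Carter}. For intervals in orthogonal groups, injectivity of the
moved space is due to Brady and Watt~\cite{BW_ortho} in the anisotropic case.
McCammond and Paolini~\cite[Section 3]{MP} prove it for nondegenerate forms,
below any isometry whose reflection length is the dimension of its moved space.
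They use Wall's parametrization, which we replace by a dimension count. Finally,
a crystallographic analogue of Theorem~\ref{thm:main}(1), also based on Hurwitz
transitivity, is due to Hubery and Krause~\cite[Proposition 3.6]{HK}. None of
these results is assumed below.

\medskip

Section~\ref{sec:prelim} fixes notation and contains the linear algebra. In
Section~\ref{sec:abs} we construct $\hV$ and prove Proposition~\ref{prop:intro}.
The proof of Theorem~\ref{thm:main} is completed in Section~\ref{sec:inj}.
Sections~\ref{sec:app} and~\ref{sec:questions}, on which it does not depend,
give further consequences and a question.

\section{Preliminaries and motivation}\label{sec:prelim}

\subsection{Coxeter groups, roots and the absolute order}

Let $(W,S)$ be a Coxeter system with Coxeter matrix $(m_{ss'})$, and let $T$ be
the set of conjugates of elements of $S$. The real vector space $V$ has a basis
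$(\alpha_s)_{s\in S}$ and carries the symmetric bilinear form
$B(\alpha_s,\alpha_{s'})=-\cos(\pi/m_{ss'})$, read as $-1$ if $m_{ss'}=\infty$.
We use two textbook facts \cite[Sections 5.3, 5.4 and 5.7]{Humphreys}.
\begin{itemize}
\item The formula $s(v)=v-2B(v,\alpha_s)\alpha_s$ defines a faithful action of
$W$ on $V$ preserving $B$.
\item Each $t\in T$ has a positive root $\alpha_t\in V$, and
$\alpha_t=\pm w(\alpha_s)$ whenever $t=wsw^{-1}$ with $s\in S$.
\end{itemize}

A \emph{$T$-reduced expression} of $w\in W$ is a shortest factorization of $w$
into reflections, and $\ell_T(w)$ is its length. We write $u\leq_T v$ when
$\ell_T(u)+\ell_T(u^{-1}v)=\ell_T(v)$. A \emph{Coxeter element} $c$ is a product
of the elements of $S$, each taken once, and $[1,c]_T=\{x\in W\mid x\leq_T c\}$.

By definition, $T(x)$ is the set of first letters of $T$-reduced expressions of
$x$. Any letter of such an expression can be moved to the front, by conjugating
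the letters before it. So $T(x)$ is also the set of all letters that occur in
$T$-reduced expressions of $x$.

\subsection{Moved spaces of isometries}\label{sec:linear}

Let $E$ be a finite-dimensional real vector space with a nondegenerate symmetric
bilinear form $(-,-)$. For an isometry $g$ of $E$, put
\[
\M(g)=(g-1)E,\qquad \Fix(g)=\ker(g-1).
\]
The identities $g^{-1}-1=(1-g)g^{-1}$, $\;gh-1=(g-1)h+(h-1)$ and
$((g-1)z,z')=(z,(g^{-1}-1)z')$ give, in that order,
\begin{equation}\label{eq:basic}
\M(g^{-1})=\M(g),\qquad \M(gh)\subseteq\M(g)+\M(h),\qquad \M(g)^\perp=\Fix(g).
\end{equation}

The next lemma is classical; compare \cite[Lemma 3]{Carter} and
\cite[Section 2]{MP}.

\begin{lemma}\label{lem:key}
If $g,h$ are isometries of $E$ with $\M(g)\cap\M(h)=0$, then
$\M(gh)=\M(g)\oplus\M(h)$.
\end{lemma}

\begin{proof}
If $gh(z)=z$, then $h(z)-z=g^{-1}(z)-z$. This vector lies in $\M(h)\cap\M(g)$,
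so it is zero. Hence $\Fix(gh)=\Fix(g)\cap\Fix(h)$. By~\eqref{eq:basic}, the
subspaces $\M(gh)$ and $\M(g)+\M(h)$ have the same orthogonal. As the form is
nondegenerate, they are equal.
\end{proof}

\begin{exple}\label{ex:A1}
Nondegeneracy is needed. In type $\widetilde{A}_1$, with $S=\{s,s'\}$, the moved
spaces of $s$ and $s'$ in $V$ are the distinct lines $\R\alpha_s$ and
$\R\alpha_{s'}$, but $(ss'-1)V$ is only the line $\R(\alpha_s+\alpha_{s'})$. We
therefore begin by enlarging $V$.
\end{exple}

\section{Absolute moved spaces}\label{sec:abs}

\subsection{A nondegenerate representation}

Let $\hV=V\oplus V^*$, and extend $B$ to $\hV$ by
\[
B(v+f,\,v'+f')=B(v,v')+f(v')+f'(v)\qquad(v,v'\in V,\ f,f'\in V^*).
\]
This form is nondegenerate: if $v+f$ is in its radical, pairing with $V^*$ gives
$v=0$, and then pairing with $V$ gives $f=0$. For a root $\alpha$, let
$r_\alpha$ be the orthogonal reflection $z\mapsto z-2B(z,\alpha)\alpha$ of $\hV$.

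\begin{lemma}\label{lem:rep}
The assignment $s\mapsto r_{\alpha_s}$ defines a faithful action of $W$ on $\hV$
by isometries, in which every $t\in T$ acts as $r_{\alpha_t}$.
\end{lemma}

\begin{proof}
Each $r_{\alpha_s}$ is an involutive isometry that acts on $V$ as $s$. Let
$s\neq s'$ with $m=m_{ss'}<\infty$. The form is positive definite on the plane
$U=\R\alpha_s+\R\alpha_{s'}$, so $\hV=U\oplus U^\perp$. The map
$(r_{\alpha_s}r_{\alpha_{s'}})^m$ is the identity on $U$ because $U\subseteq V$,
and on $U^\perp$ because both reflections fix $U^\perp$ pointwise. So the Coxeter
relations hold. The action is faithful since its restriction to $V$ is. Lastly,
$t=wsw^{-1}$ acts as $r_{w(\alpha_s)}=r_{\alpha_t}$.
\end{proof}

From now on we apply Subsection~\ref{sec:linear} to $E=\hV$, so that
$\M(w)=(w-1)\hV$ for $w\in W$. By Lemma~\ref{lem:rep}, $\M(w)=0$ only for $w=1$,
and $\M(t)=\R\alpha_t$ for $t\in T$. With~\eqref{eq:basic}, this gives
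\begin{equation}\label{eq:bound}
\M(t_1\cdots t_k)\subseteq\R\alpha_{t_1}+\dots+\R\alpha_{t_k}\quad(t_i\in T),
\qquad\text{hence}\qquad \dim\M(w)\leq\ell_T(w).
\end{equation}

\subsection{Identification of the absolute moved space}

Fix a Coxeter element $c=s_1\cdots s_n$. The simple roots are linearly
independent, so Lemma~\ref{lem:key} and induction on $i$ give
$\M(s_1\cdots s_i)=\R\alpha_{s_1}\oplus\dots\oplus\R\alpha_{s_i}$. Thus
$n=\dim\M(c)\leq\ell_T(c)\leq n$, and
\begin{equation}\label{eq:c}
\dim\M(c)=\ell_T(c).
\end{equation}

\begin{prop}\label{prop:AM}
Let $x\in[1,c]_T$ and $y=x^{-1}c$.
\begin{enumerate}
\item We have $\dim\M(x)=\ell_T(x)$, $\dim\M(y)=\ell_T(y)$ and
$\M(x)\cap\M(y)=0$.
\item The roots of any $T$-reduced expression of $x$ form a basis of $\M(x)$,
and $\AM(x)=\M(x)$.
\end{enumerate}
\end{prop}

\begin{proof}
By~\eqref{eq:basic} and~\eqref{eq:bound},
\[
\dim\M(c)\leq\dim\bigl(\M(x)+\M(y)\bigr)\leq\dim\M(x)+\dim\M(y)
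\leq\ell_T(x)+\ell_T(y)=\ell_T(c).
\]
By~\eqref{eq:c} all these inequalities are equalities, which proves (1).

Let $t_1\cdots t_k$ be a $T$-reduced expression of $x$. The space $\M(x)$ has
dimension $k$ and, by~\eqref{eq:bound}, lies in the span of
$\alpha_{t_1},\dots,\alpha_{t_k}$. So these roots are a basis of it. Since $T(x)$
is the set of letters of all such expressions, $\AM(x)=\M(x)$.
\end{proof}

\section{Three injective maps from noncrossing partition posets}\label{sec:inj}

If $x'\leq_T x$, then $T(x')\subseteq T(x)$ by transitivity, and hence
$P(x')\subseteq P(x)$ and $\AM(x')\subseteq\AM(x)$. So the three maps preserve
order, and only their injectivity remains to be proved.

\subsection{Subspaces}

\begin{lemma}\label{lem:diff}
Let $x,x'\in[1,c]_T$ with $\AM(x')\subseteq\AM(x)$, and let $g=x'^{-1}x$. Then
\[
\dim\M(g)=\ell_T(x)-\ell_T(x').
\]
\end{lemma}

\begin{proof}
Put $y=x^{-1}c$ and $y'=x'^{-1}c$, so that $y'=gy$. By~\eqref{eq:basic} and
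Proposition~\ref{prop:AM}, we have $\M(g)\subseteq\M(x')+\M(x)=\M(x)$, and
therefore $\M(g)\cap\M(y)=0$. Lemma~\ref{lem:key} gives
$\M(y')=\M(g)\oplus\M(y)$. Taking dimensions,
\[
\dim\M(g)=\ell_T(y')-\ell_T(y)=\ell_T(x)-\ell_T(x').\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:AM}
The map $x\mapsto\AM(x)$ is injective on $[1,c]_T$.
\end{theorem}

\begin{proof}
If $\AM(x')=\AM(x)$, then $\ell_T(x')=\ell_T(x)$ by Proposition~\ref{prop:AM}.
Lemma~\ref{lem:diff} gives $\M(x'^{-1}x)=0$, so $x'=x$.
\end{proof}

\subsection{Reflection subgroups and sets of reflections}

\begin{theorem}\label{thm:PT}
The maps $x\mapsto P(x)$ and $x\mapsto T(x)$ are injective on $[1,c]_T$.
\end{theorem}

\begin{proof}
Every $w\in P(x)$ is a product of elements of $T(x)$, so $\M(w)\subseteq\AM(x)$
by~\eqref{eq:bound}. Since $P(x)$ contains $T(x)$, it follows that
\begin{equation}\label{eq:P}
\AM(x)=\sum_{w\in P(x)}\M(w).
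\end{equation}
Thus $T(x)$ determines $P(x)$, which determines $\AM(x)$, which determines $x$ by
Theorem~\ref{thm:AM}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{rmq}[Recovering $x$ from $P(x)$]
Let $y=x^{-1}c$. Since $x\in P(x)$, we have $P(x)c=P(x)y$. For $g\in P(x)$ we
have $\M(g)\subseteq\M(x)$, so Lemma~\ref{lem:key} gives
$\ell_T(gy)\geq\dim\M(gy)=\dim\M(g)+\ell_T(y)$. Hence $x^{-1}c$ is the unique
element of minimal reflection length in the coset $P(x)c$.
\end{rmq}

\section{Applications}\label{sec:app}

\subsection{Other intervals in the absolute order}

\begin{prop}
Theorem~\ref{thm:main} and Proposition~\ref{prop:intro} remain true when $c$ is
any product of reflections whose roots are linearly independent.
\end{prop}

\begin{proof}
The proof of~\eqref{eq:c} uses only the independence of the roots, and the later
arguments use no property of $c$ other than~\eqref{eq:c}.
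\end{proof}

The dimension formula in this generality is the observation of H\'ee mentioned in
the introduction.

\subsection{Cover relations}

We return to a Coxeter element $c$. Let $\ell_S$ be the usual length function. In
the next lemma we use two more standard facts
\cite[Sections 5.4 and 5.6]{Humphreys}: for $s\in S$, the root $w(\alpha_s)$ is
negative if and only if $\ell_S(ws)<\ell_S(w)$, and $s$ permutes the negative
roots other than $-\alpha_s$. The second half of the proof is the usual argument
for involutions; see~\cite{Richardson}.

\begin{lemma}\label{lem:refl}
If $g\in W$ and $\dim\M(g)=1$, then $g\in T$.
\end{lemma}

\begin{proof}
After conjugating, we may assume that $\ell_S(g)$ is minimal in the conjugacy
class of $g$. Write $\M(g)=\R\beta$. As $\Fix(g)=\beta^\perp$, there is
$\lambda\neq0$ with $g(z)=z+\lambda B(z,\beta)\beta$ for all $z\in\hV$. Expanding
$B(g(z),g(z))=B(z,z)$ for some $z\notin\beta^\perp$ gives
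$\lambda B(\beta,\beta)=-2$. So $g$ is the orthogonal reflection in $\beta$, and
$g^2=1$.

Choose $s\in S$ with $\ell_S(gs)<\ell_S(g)$, so that $g(\alpha_s)$ is negative.
If $g(\alpha_s)\neq-\alpha_s$, then $sg(\alpha_s)$ is negative too, and
$\ell_S(sgs)<\ell_S(sg)=\ell_S(gs)<\ell_S(g)$. This contradicts minimality. Hence
$g(\alpha_s)=-\alpha_s$, so $\R\beta=\R\alpha_s$ and $g=s$.
\end{proof}

\begin{prop}\label{prop:cover}
Let $x,x'\in[1,c]_T$ with $\ell_T(x)\leq\ell_T(x')+1$. Then
\[
x'\leq_T x\iff T(x')\subseteq T(x)\iff P(x')\subseteq P(x)\iff
\AM(x')\subseteq\AM(x).
\]
\end{prop}

\begin{proof}
Each condition implies the next; for the last step use~\eqref{eq:P}. Suppose that
$\AM(x')\subseteq\AM(x)$ and put $g=x'^{-1}x$. By Lemma~\ref{lem:diff},
$\dim\M(g)=\ell_T(x)-\ell_T(x')$ is $0$ or $1$. Accordingly $g=1$, or $g\in T$ by
Lemma~\ref{lem:refl}. In both cases $\ell_T(g)=\ell_T(x)-\ell_T(x')$, that is,
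$x'\leq_T x$.
\end{proof}

The bound on the lengths is sharp: \cite[Example 4.2]{Gobet} gives incomparable
elements of lengths $1$ and $3$, in type $\widetilde{A}_3$, whose absolute moved
spaces are nested.

\begin{cor}\label{cor:low}
If $|S|\leq3$, each map in Theorem~\ref{thm:main} identifies the poset $[1,c]_T$
with its image. If $|S|=4$, this is still true of $x\mapsto T(x)$.
\end{cor}

\begin{proof}
Suppose that the image of $x'$ is contained in that of $x$. We must show that
$x'\leq_T x$. This is clear if $x'=1$ or $x=c$, so assume that $\ell_T(x')\geq1$
and $\ell_T(x)\leq|S|-1$. Then Proposition~\ref{prop:cover} applies, unless
$|S|=4$, $\ell_T(x')=1$ and $\ell_T(x)=3$. In that case $x'$ is a reflection, and
$x'\in T(x')\subseteq T(x)$ says that $x'\leq_T x$.
\end{proof}

The first assertion recovers \cite[Proposition 1.2]{Gobet}. The second is the
rank four case of \cite[Conjecture 6.3]{Gobet} for the map $x\mapsto T(x)$.

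\section{A remaining question}\label{sec:questions}

Questions 6.1 and 6.2 of~\cite{Gobet} have been answered by
Wegener~\cite{Wegener}. By a reduction to~\cite{HK}, he shows that each
$x\in[1,c]_T$ is a Coxeter element of $P(x)$, and that the Hurwitz action on its
$T$-reduced expressions is transitive. Conjecture 6.3 of~\cite{Gobet} predicts
that $x\mapsto P(x)$ and $x\mapsto T(x)$ identify $[1,c]_T$ with their images in
every rank. We do not settle it. By~\eqref{eq:P} and Lemma~\ref{lem:diff}, it is
equivalent to a positive answer to the following.

\begin{question}
If $x,x'\in[1,c]_T$ and $P(x')\subseteq P(x)$, must
$\ell_T(x'^{-1}x)$ be equal to $\dim\M(x'^{-1}x)$?
\end{question}

\end{document}
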